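\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Matchings with few colors in edge-colorings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as, S\'ark\"ozy and Selkow asked how large a matching with at most $s$ colors can be found in every $t$-edge-coloring of $K_n$. In particular, they asked whether the coloring of Cockayne and Lorimer, which is extremal for $s=1$, remains extremal for $s=2$ and $t=6$. We show that it is not extremal for any $s\ge2$ and $t\ge 2s-1$. For $s=2$ and every sufficiently large $t$, we determine the guaranteed size to be $2n/(t+1+2^{2-t})+o(n)$. For every fixed $s\ge2$, the guaranteed size is asymptotic to $sn/(t+1+\eps)$, where $\eps=2^{-(1+o(1))t}$ as $t\to\infty$.
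\end{abstract}

\section{Introduction}

A matching in an edge-colored graph is \emph{$s$-colored} if its edges carry at most $s$ different colors. For $1\le s\le t$, let $M(n,s,t)$ be the largest $k$ such that every $t$-coloring of the edges of $K_n$ contains an $s$-colored matching with $k$ edges. We define the \emph{excess} $\eps(s,t)$ by
\[
\lim_{n\to\infty}\frac{M(n,s,t)}{n}=\frac{s}{t+1+\eps(s,t)}.
\]
The limit exists by Lemma~\ref{lem:system} below.

\subsection{Background}

Let $[n_1,\dots,n_t]$ denote the coloring with parts of sizes $n_1,\dots,n_t$ in which an edge gets the index of the first part that it meets. Cockayne and Lorimer~\cite{CL} proved that a $t$-colored $K_n$ with $n\ge(t+1)p+2$ has a monochromatic matching of size $p+1$. The coloring $[p,\dots,p,2p+1]$ shows that this is sharp, so $\eps(1,t)=0$. The same coloring shows that $\eps(s,t)\ge0$ for all $s$. Their theorem was extended to hypergraphs by Alon, Frankl and Lov\'asz~\cite{AFL}. Recent work on the case $s=1$ includes \cite{KM,LTWY}.

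Ramsey numbers in which $s$ of the $t$ colors may be used were studied by Chung and Liu~\cite{ChL}. Gy\'arf\'as, S\'ark\"ozy and Selkow~\cite[Section 2]{GSS} posed the problem of finding $M(n,s,t)$, and solved it for $s=t-1$. For $(s,t)=(2,5)$ they noted that $[p,p,p,2p,4p]$ and $[p,p,p,p,2p]$ are equally good, and made no conjecture. For $(s,t)=(2,6)$ they asked whether $[p,p,p,p,p,2p]$ is extremal, that is, whether $\eps(2,6)=0$. Terpai~\cite{T} treated $(s,t)=(2,3)$ for $3$-uniform hypergraphs. Buci\'c and Khamseh~\cite{BK} solved the case $s=t-1$ for paths. They proposed the matching problem for general $s$ as the first step towards the general problem for paths.

Axenovich \emph{et al.}~\cite{A} found the largest number of colors in a coloring of $K_n$ in which every $1$-factor gets all colors; see also Goldwasser and Hansen~\cite{GH}. Their proof first shows that an optimal coloring can be ordered. Each color must then form a majority in some initial segment of the order, and so the color classes double in size. We use this idea in both our lower and our upper bounds. We obtain the order from fractional vertex covers, where \cite{A} switches edges. A doubling recursion also appears in \cite{GSS}.

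\subsection{Main Results}

\begin{theorem}\label{thm:general}
If $s\ge2$ and $t\ge2s-1$, then $\eps(s,t)\ge2^{2s-2-t}$. For each fixed $s\ge2$, we have $\eps(s,t)=2^{-(1+o(1))t}$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:two}
If $t$ is sufficiently large, then $\eps(2,t)=2^{2-t}$.
\end{theorem}

Theorem~\ref{thm:general} answers the question from \cite{GSS}: we have $\eps(2,6)\ge1/16$, so the Cockayne--Lorimer coloring is not extremal. It also shows that neither of the two candidates for $(2,5)$ is extremal.

Section~\ref{sec:def} replaces colorings by weighted systems of covers. The constructions are in Section~\ref{sec:con}. The upper bounds of Theorems~\ref{thm:general} and~\ref{thm:two} are proved in Sections~\ref{sec:general} and~\ref{sec:two}.

\section{Definitions}\label{sec:def}

A coloring is \emph{ordered} if the vertices can be placed on a line and given \emph{main colors} so that every edge has the main color of its left end.

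An \emph{$(s,t)$-system} consists of a finite set $V$ with positive weights $w(v)$, a color $\varphi(uv)=\varphi(vu)\in[t]$ for all $u,v\in V$, and a function $f_S:V\to\{0,\frac12,1\}$ for each $s$-set $S\subseteq[t]$. We allow $u=v$, and call $a(v)=\varphi(vv)$ the \emph{loop color} of $v$. For $A\subseteq V$ and a function $g$ on $V$, write
\[
w(A)=\sum_{v\in A}w(v),\qquad g[A]=\sum_{v\in A}w(v)g(v).
\]
The functions $f_S$, called \emph{covers}, must satisfy
\begin{itemize}
\item[(C1)] $f_S(u)+f_S(v)\ge1$ whenever $\varphi(uv)\in S$, and
\item[(C2)] $f_S[V]\le s$.
\end{itemize}
The \emph{weight} of the system is $w(V)$. Since $f_S(v)\ge\frac12$ when $a(v)\in S$, averaging (C2) over $S$ gives $w(V)\le2t$.

Passing to fractional covers of a bounded number of vertex types is a standard step. Liu, Turevskii, Wang and Yan~\cite{LTWY} use it for monochromatic matchings and tilings.

\begin{lem}\label{lem:system}
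Let $N$ be the supremum of the weights of $(s,t)$-systems. Then $M(n,s,t)/n\to s/N$. Thus $N=t+1+\eps(s,t)$.
\end{lem}

\begin{proof}
Given a system, replace each $v$ by $nw(v)/w(V)+O(1)$ vertices, and color the edges according to $\varphi$. By (C1) and (C2), a matching with colors in $S$ has at most $sn/w(V)+O(1)$ edges.

Conversely, take a $t$-coloring of $K_n$ whose largest $s$-colored matching has $k=M(n,s,t)$ edges. Let $G_S$ be the graph of the edges with colors in $S$. By the Tutte--Berge formula~\cite{LP}, there is a set $X_S$ with $|X_S|+\sum_C\lfloor|C|/2\rfloor\le k$, where $C$ ranges over the components of $G_S-X_S$. Call a component \emph{small} if it has at most $\sqrt n$ vertices. Let $f_S$ be $1$ on $X_S$, $0$ on the small components, and $\frac12$ elsewhere. Its values sum to at most $k+\sqrt n$.

An edge satisfies (C1) for every $S$ unless its ends lie in a common small component for some $S$. Each vertex is in at most $\binom ts\sqrt n$ such exceptional edges. Group the vertices by the vector $(f_S(v))_S$, and discard the groups with at most $\binom ts\sqrt n+1$ vertices. This loses $O(\sqrt n)$ vertices. There is a non-exceptional edge between any two remaining groups and inside each of them; use its color to define $\varphi$. Give each group its size times $s/(k+\sqrt n)$ as weight. The result is a system, so $N\ge s(n-O(\sqrt n))/(k+\sqrt n)$.
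\end{proof}

\section{Constructions}\label{sec:con}

We give an ordered system for general $s$ and $t$, and a better system for $(s,t)=(2,5)$.

\subsection{An ordered system with excess $2^{2s-2-t}$}\label{sec:ordered}

Let $s\ge2$ and $t\ge2s-1$. Put $m=t-1$, $q=s-1$ and $\eps=2^{2s-2-t}$. Define
\[
x_i=\eps\quad(1\le i\le2q-1),\qquad x_i=2^{i-2q+1}\eps\quad(2q\le i\le m),
\]
so that $x_m=1$. Take the vertices
\[
A_1,\dots,A_m,\ B_m,\dots,B_1,\ W
\]
from left to right. The vertices $A_i$ and $B_i$ have main color $i$ and weights $1-x_i$ and $x_i$. (The vertex $A_m$ has weight $0$ and may be deleted.) The vertex $W$ has main color $t$ and weight $2+\eps$. Color edges and loops by the main color of the left end. The total weight is $t+1+\eps$.

If $t\notin S$, let $f_S$ be $1$ on $A_i$ and $B_i$ for $i\in S$, and $0$ elsewhere. Then (C1) holds and $f_S[V]=s$.

If $S=T\cup\{t\}$, let $j=\max T$. Let $f_S$ be $1$ on $A_i$ for $i\in T$, $\frac12$ on $B_j,\dots,B_1,W$, and $0$ elsewhere. Again (C1) holds, and (C2) is equivalent to
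\begin{equation}\label{eq:majority}
2\sum_{i\in T}x_i-\sum_{i\le j}x_i\ge\eps .
\end{equation}
If $j\le2q-1$, the left side is $(2q-j)\eps\ge\eps$. Otherwise $\sum_{i\le j}x_i=2x_j+(2q-3)\eps$ and $\sum_{i\in T}x_i\ge x_j+(q-1)\eps$, so \eqref{eq:majority} holds again. This proves the lower bounds in Theorems~\ref{thm:general} and~\ref{thm:two}.

For $s=2$, the weights of $B_1,B_2,B_3,\dots$ are $\eps,2\eps,4\eps,\dots$. This is the doubling pattern of \cite{A}, read from right to left. For $t=6$ we get the ordered coloring of $K_{113p}$ with the following blocks.
\[
\begin{array}{l|cccccccccc}
\text{main color}&1&2&3&4&5&4&3&2&1&6\\ \hline
\text{size}/p&15&14&12&8&16&8&4&2&1&33
\end{array}
\]
Its $2$-colored matchings have at most $32p$ edges. The Cockayne--Lorimer coloring with this property has only $112p+1$ vertices.

\subsection{A $(2,5)$-system with excess $1/7$}\label{sec:five}

Start with the following ordered coloring, and recolor the edge $B_3B_2'$ with color $4$.
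\[
\begin{array}{l|cccccccc}
\text{vertex}&A_1&A_2&A_3&B_4&B_3&B_2&B_2'&W\\ \hline
\text{main color}&1&2&3&4&3&2&2&5\\
7\cdot\text{weight}&6&5&4&7&3&1&1&16
\end{array}
\]
For a pair $S\subseteq[4]$, let $f_S$ be $1$ on the vertices with main color in $S$, and also on $B_2'$ if $S=\{1,4\}$. For $S=\{i,5\}$, let $f_S$ be $1$ on $A_i$ (if $i\le3$) and $\frac12$ on
\[
\{W\},\quad\{B_2,B_2',W\},\quad\{B_3,B_2,W\},\quad\{B_4,B_3,B_2,B_2',W\}
\]
for $i=1,2,3,4$, respectively. All other values are $0$. Each cover satisfies (C1) and has $f_S[V]\le14/7$. The total weight is $43/7$, so $\eps(2,5)\ge1/7$. In particular, the formula of Theorem~\ref{thm:two} fails for $t=5$.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We first show that the vertices used least by the covers form an ordered coloring. At its right end, Lemma~\ref{lem:clique} finds a monochromatic clique $W$ of weight about $2$, as in Section~\ref{sec:ordered}. We then classify all vertices by the color of their edge to one vertex of $W$. A doubling count over these classes bounds the excess.

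From now on, $s\ge2$ is fixed, $t$ is large, and we are given an $(s,t)$-system of weight $t+1+\eps$ with $\eps>0$. Asymptotic notation refers to $t\to\infty$, and is uniform over systems, vertices and colors.

Let $S$ be a uniformly random $s$-subset of $[t]$. Put $\sigma=s/t$ and $\eta=(s-1)/(t-1)$, and define
\[
p_c(v)=\mathbb E\bigl(f_S(v)\mid c\in S\bigr),\qquad \kappa(v)=1-\mathbb E f_S(v)/\sigma .
\]
By (C1) and (C2),
\begin{equation}\label{eq:basic}
p_c(u)+p_c(v)\ge1\ \text{ if }\varphi(uv)=c,\qquad p_c[V]\le s,\qquad \kappa[V]\ge w(V)-t>1 .
\end{equation}
For a set $D$ of colors we have $|S\cap D|-\binom{|S\cap D|}2\le1$. Multiplying by $f_S(v)\in[0,1]$ and taking expectations gives
\begin{equation}\label{eq:bonf}
\sum_{c\in D}p_c(v)\le1-\kappa(v)+\binom{|D|}2\eta .
\end{equation}
In particular, $y(v)=1-p_{a(v)}(v)$ satisfies $\kappa(v)\le y(v)\le\frac12$.

\begin{lem}\label{lem:clique}
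After renaming the colors, there is a set $W\subseteq V$ with $w(W)=2+o(1)$ in which all edges and loops have color $t$. Moreover, each $z\in W$ has $p_t(z)=\frac12+o(1)$, and $p_c(z)=o(1)$ for all $c\ne t$.
\end{lem}

\begin{proof}
Call $v$ \emph{fixed} if there is a color $c$ such that $f_S(v)=1$ for all $S\ni c$. A fixed vertex has $\kappa(v)\le0$, and $p_{c'}(v)\ge\eta$ for every color $c'$. Let $Z$ be the set of the other vertices. We first bound $w(Z)$.

Let $v\in Z$ and let $c$ be a color. Some $S\ni c$ has $f_S(v)\le\frac12$. So, by (C1) and (C2), the vertices joined to $v$ in color $c$ have total weight at most $2s$. Let $Z_1=\{v\in Z:\kappa(v)\ge-\frac14\}$. By \eqref{eq:bonf}, a vertex $v\in Z_1$ has at most two colors $c$ with $p_c(v)\ge\frac12$. By \eqref{eq:basic}, the color of each edge or loop in $Z_1$ is such a color for one of its ends. Counting ordered pairs by weight gives $w(Z_1)^2\le2\cdot4s\cdot w(Z_1)$, so $w(Z_1)\le8s$. Also $0\le\kappa[Z]\le\frac12w(Z_1)-\frac14w(Z\setminus Z_1)$. Hence $w(Z)\le24s$, and for every color $c$,
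\begin{equation}\label{eq:budget}
p_c[Z]\le s-\eta(t+1-24s)=1+o(1).
\end{equation}
In particular, the vertices of $Z$ with a given loop color have weight at most $2+o(1)$.

Let $C=\{v:\kappa(v)>\eta\}\subseteq Z$. For $v\in C$ and $c\ne a(v)$, inequality \eqref{eq:bonf} gives
\begin{equation}\label{eq:other}
p_c(v)\le y(v)-\kappa(v)+\eta<y(v)\le\tfrac12 .
\end{equation}
So every edge in $C$ has the loop color of one of its ends. Assign to $v\in C$ the interval
\[
J_v=\bigl(y(v)-\kappa(v)+\eta,\ y(v)\bigr]\subseteq(0,\tfrac12].
\]
Suppose that $u,v\in C$ and $\varphi(uv)=a(u)\ne a(v)$. Then $y(u)\le p_{a(u)}(v)$ by \eqref{eq:basic}, so $J_u$ lies to the left of $J_v$ by \eqref{eq:other}. Thus the coloring of $C$ is ordered by $y$, and vertices with different loop colors have disjoint intervals.

Let $C(x)=\{v\in C:x\in J_v\}$. Its vertices share a loop color, so $w(C(x))\le2+o(1)$. On the other hand,
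\[
\int_0^{1/2}w(C(x))\,dx=(\kappa-\eta)[C]\ge\kappa[V]-\eta\,w(Z)\ge1-o(1).
\]
Hence $w(C(x))>\frac32$ for all $x\in(0,\frac12]$ outside a set of measure $o(1)$.

Suppose that $x<x'$, and that $C(x)$ and $C(x')$ have different loop colors $c$ and $c'$. Then all edges between these sets have color $c$. The minima of $p_c$ on the two sets add up to at least $1$. So, by \eqref{eq:budget}, one of the sets has weight at most $1+o(1)$. Therefore all sets $C(x)$ of weight above $\frac32$ have the same loop color, which we name $t$.

Let $C'$ be the set of vertices of $C$ with loop color $t$. The integral above shows that $\kappa[C']\ge1-o(1)$, while $w(C')\le2+o(1)$ and $\kappa\le\frac12$. So deleting weight $o(1)$ from $C'$ leaves a set $W$ of weight $2+o(1)$ on which $\kappa=\frac12-o(1)$. The estimates for $p_t$ and $p_c$ follow from $\kappa\le y\le\frac12$ and \eqref{eq:other}.
\end{proof}

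Fix any $z\in W$ and put $m=t-1$. Let $V_c=\{v:\varphi(vz)=c\}$, and let $V_D=\bigcup_{c\in D}V_c$. Define $\gamma_c$ and $\beta$ by
\[
w(V_c)=1-\gamma_c\quad(c\in[m]),\qquad w(V_t)=2+\beta .
\]
Write $\gamma(D)=\sum_{c\in D}\gamma_c$ and $\Gamma=\gamma([m])$. Then
\begin{equation}\label{eq:eps}
\eps=\beta-\Gamma .
\end{equation}

An $s$-set $S\subseteq[m]$ is \emph{good} if $f_S(z)=0$. By Lemma~\ref{lem:clique}, for each $c\in[m]$, all but an $o(1)$ proportion of the $s$-sets containing $c$ are good. If $S$ is good, then $f_S=1$ on $V_S$, so (C2) gives
\begin{equation}\label{eq:good}
0\le f_S[V\setminus V_S]\le\gamma(S).
\end{equation}

For an $(s-1)$-set $T\subseteq[m]$, write $g_T=f_{T\cup\{t\}}$, and call $T$ \emph{good} if $g_T(z)=\frac12$. All but an $o(1)$ proportion of these sets are good. If $T$ is good, then $g_T\ge\frac12$ on $V_T\cup V_t$. Put
\[
I_T=\{u\in V_T:g_T(u)=\tfrac12\},\qquad K_T=\{v\notin V_T\cup V_t:g_T(v)>0\}.
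\]
Then (C2) gives the following analogue of \eqref{eq:majority}:
\begin{equation}\label{eq:need}
w(I_T)\ge2g_T[K_T]+\beta-2\gamma(T).
\end{equation}

A vertex $v\in V_c$ with $c\in[m]$ is \emph{impure} if $p_a(v)\ge\frac12$ for some $a\in[m]\setminus\{c\}$, and \emph{pure} otherwise. By \eqref{eq:basic}, an edge between pure vertices of $V_c$ and $V_{c'}$ has color $c$, $c'$ or $t$.

\begin{lem}\label{lem:small}
We have $\eps\le\beta$ and $\sum_{c\in[m]}|\gamma_c|\le2\beta$. The impure vertices have total weight at most $6\beta$.
\end{lem}

\begin{proof}
Let $A=\sum_c|\gamma_c|$. By \eqref{eq:good}, the set of colors $c$ with $\gamma_c<0$ contains no good $s$-set, so it has $o(t)$ elements. Averaging $\gamma(S)\ge0$ over the good $s$-sets containing $c$ gives $-\gamma_c\le O(A/t)$. Hence $A-\Gamma=o(A)$. So $0\le A\le2\Gamma$, and the first two statements follow from \eqref{eq:eps}.

Let $v\in V_c$ be impure, with $p_a(v)\ge\frac12$. Given that $a\in S$, the random set $S$ is good and avoids $c$ with probability $1-o(1)$. Hence
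\[
\mathbb E\bigl(f_S(v)\,\mathbf 1\{S\text{ is good and }v\notin V_S\}\bigr)\ge\sigma/3 .
\]
By \eqref{eq:good}, the weighted sum of these expectations over all $v$ is at most $\sigma A$. So the impure vertices have weight at most $3A\le6\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Section~\ref{sec:ordered} and Lemmas~\ref{lem:system} and~\ref{lem:small}, it suffices to prove that
\begin{equation}\label{eq:beta}
\beta\le2^{-(1-o(1))t}.
\end{equation}
We may assume that $\beta\ge2^{-t}$.

Let $P$ be the set of colors $c\in[m]$ such that both $|\gamma_c|$ and the weight of the impure vertices in $V_c$ are at most $\beta/(8s)$. By Lemma~\ref{lem:small}, $P$ omits at most $64s$ colors of $[m]$. Call a good $(s-1)$-subset $T$ of $P$ \emph{admissible}. For $c\in T$, let $I_T^c$ be the set of pure vertices in $I_T\cap V_c$, and put $x_T=\sum_{c\in T}w(I_T^c)$. By \eqref{eq:need} and (C2),
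\begin{equation}\label{eq:range}
w(K_T)+\beta/2\le x_T\le2s .
\end{equation}

\begin{claim}\label{cl:cross}
If $T$ and $T'$ are admissible, $c\in T\setminus T'$ and $c'\in T'\setminus T$, then $I_T^c\subseteq K_{T'}$ or $I_{T'}^{c'}\subseteq K_T$.
\end{claim}

\begin{proof}
Otherwise there are $u\in I_T^c$ with $g_{T'}(u)=0$ and $v\in I_{T'}^{c'}$ with $g_T(v)=0$. Then $g_T(u)+g_T(v)=g_{T'}(u)+g_{T'}(v)=\frac12$. This contradicts (C1), since $\varphi(uv)\in\{c,c',t\}$.
\end{proof}

Fix a positive integer $r$; implied constants may now depend on $r$. For $\ell\ge0$, put $X_\ell=2^{r\ell}\beta/2$. An admissible set $T$ has \emph{level} $\ell$ if $X_\ell\le x_T<X_{\ell+1}$. By \eqref{eq:range}, at most $1+\frac1r\log_2(4s/\beta)=O(t)$ levels occur. A color $c$ is \emph{active} at level $\ell$ if some admissible $T\ni c$ of level $\ell$ has $w(I_T^c)\ge X_\ell/(4s)$.

\begin{claim}\label{cl:active}
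At each level, $O(1)$ colors are active.
\end{claim}

\begin{proof}
Let $c_1,\dots,c_k$ be active at level $\ell$, as shown by $T_1,\dots,T_k$. For fixed $i$, at most $s$ indices $j$ have $c_j\in T_i$. Since $w(K_{T_i})<2^rX_\ell$, at most $4s2^r$ indices $j$ have $I_{T_j}^{c_j}\subseteq K_{T_i}$. By Claim~\ref{cl:cross}, every pair of indices is in one of these two relations, in some order. Thus $\binom k2\le k(s+4s2^r)$.
\end{proof}

Call an admissible set \emph{separated} if no two of its colors are active at a common level. By Claim~\ref{cl:active}, only $O(t)$ pairs of colors are excluded. So all but an $o(1)$ proportion of the $(s-1)$-subsets of $[m]$ are separated. A separated set $T$ of level $\ell$ contains exactly one color $c$ that is active at level $\ell$, and $w(I_T^c)\ge x_T-X_\ell/4$. We call $c$ a \emph{leader} at level $\ell$. Since every separated set contains a leader, all but $o(t)$ colors are leaders.

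\begin{claim}\label{cl:leaders}
At each level there are at most $r+5$ leaders.
\end{claim}

\begin{proof}
Fix $\ell$ and write $X=X_\ell$. For each leader $c$ at this level, choose a separated set $T_c$ of level $\ell$ containing $c$. Put $u_c=w(I_{T_c}^c)$, so that $\frac34X\le u_c<2^rX$. The set $T_c$ contains no other leader at this level. So Claim~\ref{cl:cross} gives a tournament on these leaders in which $d\to c$ implies $I_{T_d}^d\subseteq K_{T_c}$. By \eqref{eq:range},
\[
\sum_{d\to c}u_d\le x_{T_c}\le u_c+X/4 .
\]
At most three vertices of a tournament have in-degree at most $1$. If $c$ has in-degree at least $2$ and $d\to c$, then $u_d\le u_c+\frac14X-\frac34X<u_c$. So the leaders of in-degree at least $2$ can be numbered $1,\dots,k$ in such a way that $u_i\ge u_1+\dots+u_{i-1}-X/4$ for all $i$. The quantity $u_1+\dots+u_i-X/4$ is at least $X/2$ for $i=1$, and it at least doubles when $i$ increases by $1$. If $k\ge2$, then $2^{k-3}X\le u_k<2^rX$. Hence $k\le r+2$.
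\end{proof}

Counting the leaders, we obtain
\[
(1-o(1))t\le(r+5)\Bigl(1+\frac1r\log_2\frac{4s}\beta\Bigr).
\]
Thus $\log_2(1/\beta)\ge\bigl(\frac r{r+5}-o(1)\bigr)t$. Since $r$ was arbitrary, \eqref{eq:beta} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Now let $s=2$, and keep the notation of Section~\ref{sec:general}. The results there, including \eqref{eq:beta}, hold for every choice of $z\in W$. Lemma~\ref{lem:choice} chooses $z$ so that \eqref{eq:need} is available for every color. We then order the colors and carry out the doubling count without any loss.

For $c\in[m]$, put $h_c=2f_{\{c,t\}}$. Then $h_c[V]\le4$, and $h_c(u)+h_c(v)\ge2$ whenever $\varphi(uv)\in\{c,t\}$.

\begin{lem}\label{lem:choice}
There is a vertex $z\in W$ with $h_c(z)=1$ for all $c\in[m]$.
\end{lem}

\begin{proof}
Let $h=\sum_{c\in[m]}h_c$, so that $h[V]\le4m$. Every $h_c$ is at least $1$ on $W$. Choose $z\in W$ with $h(z)=m+k$ as small as possible. Then $h\ge m+k$ on $W$, and $h\ge m-k$ on $V_t\supseteq W$. Since $0<\beta=o(1)$,
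\[
h[V_t]\ge m\,w(V_t)+k\bigl(2w(W)-w(V_t)\bigr)\ge2m+(2-o(1))k .
\]

Every vertex has $h(v)\ge1$ because of its loop. Let $U=\{v\notin V_t:h(v)=1\}$. A vertex $v\in U$ has $a(v)\in[m]$, and $h_c(v)=0$ for $c\ne a(v)$. No color is possible on an edge between two such vertices with different loop colors. So the vertices of $U$ have a common loop color $c$, and those outside $V_c$ are impure. By Lemma~\ref{lem:small}, $w(U)\le1+o(1)$. Hence
\[
h[V\setminus V_t]\ge2(m-\Gamma)-w(U)\ge2m-1-o(1).
\]
Adding the two estimates gives $(2-o(1))k\le1+o(1)$, so $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Section~\ref{sec:ordered} and Lemma~\ref{lem:system}, it suffices to show that $\eps\le2^{1-m}$. Take $z$ from Lemma~\ref{lem:choice}. Write $I_c=I_{\{c\}}$ and $H_c=h_c[V\setminus(V_c\cup V_t)]$. By \eqref{eq:need},
\begin{equation}\label{eq:need2}
w(I_c)\ge H_c+\beta-2\gamma_c\qquad\text{for all }c\in[m].
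\end{equation}
For distinct $c,d\in[m]$, let $B(c,d)=\{u\in I_c:h_d(u)=0\}$. Then
\begin{equation}\label{eq:H}
H_d\ge\sum_{c\ne d}\bigl(w(I_c)-w(B(c,d))\bigr).
\end{equation}
Let $b_{cd}=b_{dc}$ be the smaller of $w(B(c,d))$ and $w(B(d,c))$. Form a tournament on $[m]$ in which $c\to d$ implies $w(B(c,d))=b_{cd}$.

No edge between $B(c,d)$ and $B(d,c)$ has color $c$, $d$ or $t$, since $h_c$ and $h_d$ each sum to $1$ on its ends. Choose a fractional matching of size $b_{cd}$ between these two sets. That is, give the edges between them nonnegative values with total $b_{cd}$, and with total at most $w(v)$ at each vertex $v$. Let $\mu_a^{cd}$ be the total value of the edges of color $a$.

If $\{a,a'\}$ is a good pair disjoint from $\{c,d\}$, then (C1) and \eqref{eq:good} give
\begin{equation}\label{eq:pair}
\mu_a^{cd}+\mu_{a'}^{cd}\le f_{\{a,a'\}}[V_c\cup V_d]\le\gamma_a+\gamma_{a'} .
\end{equation}
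The good pairs form a graph on $[m]$ with minimum degree $m-o(m)$. By Dirac's theorem~\cite{D}, this graph has a Hamiltonian cycle on every set $D$ of at least $m-4$ colors. Summing \eqref{eq:pair} along the cycle gives
\begin{equation}\label{eq:cycle}
\sum_{a\in D}\mu_a^{cd}\le\gamma(D)\qquad\text{if }D\subseteq[m]\setminus\{c,d\}\text{ and }|D|\ge m-4 .
\end{equation}
In particular,
\begin{equation}\label{eq:b1}
b_{cd}\le\Gamma-\gamma_c-\gamma_d .
\end{equation}

\begin{claim}\label{cl:trans}
The tournament is transitive.
\end{claim}

\begin{proof}
If $c\to d$, then \eqref{eq:need2}, \eqref{eq:H} and \eqref{eq:b1} give
\[
w(I_d)\ge w(I_c)-b_{cd}+\beta-2\gamma_d\ge w(I_c)+\eps+\gamma_c-\gamma_d .
\]
Summing around a directed triangle would give $0\ge3\eps$.
\end{proof}

Rename the colors so that $i\to j$ whenever $i<j\le m$. For $2\le i<j$, the cover $h_1/2$ shows that $\mu_1^{ij}\le H_1/2$. Applying \eqref{eq:cycle} to the remaining colors gives
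\begin{equation}\label{eq:b2}
b_{ij}\le H_1/2+\Gamma-\gamma_1-\gamma_i-\gamma_j\qquad(2\le i<j).
\end{equation}
For $i<j$, let $\delta_{ij}\ge0$ be the right side minus the left side, in \eqref{eq:b1} if $i=1$ and in \eqref{eq:b2} if $i\ge2$.

Put $\pi_j=2^{1-j}$ for $j<m$, and $\pi_m=2^{2-m}$. Then $\pi_1=1$, $\sum_j\pi_j=2$, and $\pi_i=\sum_{j>i}\pi_j$ for $i<m$. By \eqref{eq:need2} and \eqref{eq:H},
\[
w(I_1)-H_1\ge\beta-2\gamma_1,\qquad
w(I_j)-\sum_{i<j}w(I_i)+\sum_{i<j}b_{ij}\ge\beta-2\gamma_j\quad(j\ge2).
\]
Multiply the $j$th inequality by $\pi_j$ and add. The terms $w(I_i)$ with $i<m$ cancel. Using $w(I_m)\le1-\gamma_m$ and $\beta=\eps+\Gamma$, we get
\begin{equation}\label{eq:sum}
\pi_m(1-\gamma_m)-H_1+\sum_{i<j}\pi_jb_{ij}\ge2\eps+2\sum_{a\ge2}(1-\pi_a)\gamma_a .
\end{equation}

Now express each $b_{ij}$ through \eqref{eq:b1} or \eqref{eq:b2} and $\delta_{ij}$. On the left of \eqref{eq:sum}, the coefficient of $H_1$ becomes $(1-\pi_m)/2-1<0$, and $\gamma_1$ does not occur. The sum of $\pi_j$ over all pairs $i<j$ is $2-\pi_m$. The pairs containing $a$ contribute $a\pi_a$ to this sum if $a<m$, and $(m-1)\pi_m$ if $a=m$. So, including the first term of \eqref{eq:sum}, the coefficient of $\gamma_a$ on the left is $2-\pi_m-a\pi_a$ for every $a\ge2$. Therefore
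\begin{equation}\label{eq:final}
2\eps\le\pi_m-\sum_{a\ge2}\lambda_a\gamma_a-\sum_{i<j}\pi_j\delta_{ij},
\qquad\text{where }\lambda_a=\pi_m+(a-2)\pi_a .
\end{equation}
Here $\lambda_a>0$ and $\sum_{a\ge2}\lambda_a=1+(m-2)\pi_m\le2$. If $\gamma_a\ge0$ for all $a\ge2$, then $\eps\le\pi_m/2=2^{1-m}$, as required. Otherwise, let $g=\max_{a\ge2}(-\gamma_a)>0$.

\begin{claim}\label{cl:slack}
We have $\delta_{12}+\delta_{34}\ge16g$.
\end{claim}

\begin{proof}
Let $\Lambda=\gamma_5+\dots+\gamma_m$. A color with value $-g$ forms a good pair with all but $o(t)$ colors $a$, and each of these has $\gamma_a\ge g$ by \eqref{eq:good}. Hence $\Lambda\ge(1-o(1))tg$. The positive terms of $\Lambda$ sum to at most $\Lambda+tg\le3\Lambda$. So each of the colors $2,3,4$ forms a good pair with some color $a'\ge5$ that has $\gamma_{a'}\le O(\Lambda/t)$. By \eqref{eq:pair},
\[
\mu_3^{12}+\mu_4^{12}+\mu_2^{34}\le\gamma_2+\gamma_3+\gamma_4+O(\Lambda/t).
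\]
The fractional matchings for the pairs $\{1,2\}$ and $\{3,4\}$ are vertex-disjoint. So the proof of \eqref{eq:cycle} applies to their union, and gives $\sum_{a\ge5}(\mu_a^{12}+\mu_a^{34})\le\Lambda$. Together with $\mu_1^{34}\le H_1/2$, this yields
\[
b_{12}+b_{34}\le H_1/2+\gamma_2+\gamma_3+\gamma_4+\Lambda+O(\Lambda/t).
\]
The bounds \eqref{eq:b1} for $b_{12}$ and \eqref{eq:b2} for $b_{34}$ add up to $H_1/2+\gamma_2+\gamma_3+\gamma_4+2\Lambda$. Thus $\delta_{12}+\delta_{34}\ge(1-o(1))\Lambda\ge16g$.
\end{proof}

Since $\pi_2\ge\pi_4=\frac18$, Claim~\ref{cl:slack} gives $\sum_{i<j}\pi_j\delta_{ij}\ge2g\ge-\sum_{a\ge2}\lambda_a\gamma_a$. So \eqref{eq:final} again gives $\eps\le2^{1-m}=2^{2-t}$.
\end{proof}

\section{Closing Remarks}

Our upper bounds require $t$ to be large compared with $s$, and we have not computed a threshold. For $(s,t)=(2,5)$ and $(2,6)$ we prove only the lower bounds $1/7$ and $1/16$. It seems plausible that $\eps(2,t)=2^{2-t}$ for every $t\ge6$. By Section~\ref{sec:five}, this range could not be extended to $t=5$.

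For $s\ge3$, Theorem~\ref{thm:general} determines the exponential rate of the excess but not its exact value. We do not know whether $2^t\eps(s,t)$ stays bounded as $t\to\infty$.

\end{document}
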